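# The long exact sequence of the injective stabilization from a single embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martsinkovsky and Russell splice the left derived functors of a right exact functor with its injective stabilization to obtain a doubly infinite exact sequence. We give a short proof that uses one injective object for both a module and its submodule. This replaces the horseshoe construction, the snake lemma and the diagram chases of the original proof. The argument also proves their criterion for right exactness of the stabilization, under the weaker hypothesis of half exactness.

## 1. Introduction

The *injective stabilization* of an additive functor $F$, introduced by Auslander and Bridger [AB], is $\overline F=\ker(F\to R^0F)$. Write $\Sigma$ for the cosyzygy operation. The central structural result of [MR] is the following.

**Theorem** ([MR, Proposition 8.5]). *Let $F$ be a right exact functor from modules over a ring to abelian groups. Every short exact sequence $0\to B'\to B\to B''\to0$ gives an exact sequence*

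$$
\begin{aligned}
\cdots\to L_2FB''&\to L_1FB'\to L_1FB\to L_1FB''\\
&\to \overline FB'\to\overline FB\to\overline FB''\\
&\to\overline F\Sigma B'\to\overline F\Sigma B\to\overline F\Sigma B''\to\overline F\Sigma^2B'\to\cdots .
\end{aligned}\tag{1}
$$

### Known proofs

The proof in [MR] builds compatible injective resolutions by the horseshoe lemma and applies the snake lemma in each degree. It uses the diagram in the next degree to show that each connecting map lands in the stabilization. A further chase attaches the left derived functors. The half exactness of $\overline F$ and the criterion for its right exactness [MR, Lemma 7.1 and Theorem 7.10] each have their own horseshoe argument. The horseshoe and snake method is used again for related sequences in [MR3, §5] and [GL, Theorem 2.8].

One can also extract (1) from Cartan and Eilenberg in two ways.

- Apply their exactness theorem for satellites [CE, III.3] to $L_1F$.
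- Apply their derived sequence of a map [CE, V.10] to the identity of $F$.

The first route leaves the work to the satellite theorem. The second needs the horseshoe lemma for injective resolutions, the long exact sequence of right derived functors, and a snake lemma splice. In both cases the terms must then be identified with those of (1). For the second route, the required identifications are in [M, §3].

### What is new

The contribution is the proof in §3. If $B'\subset B\subset I$ with $I$ injective, the same $I$ computes both $\overline FB'$ and $\overline FB$. Hence $\overline FB'$ is the inverse image of $\overline FB$. This one identity gives both the half exactness of $\overline F$ and the splice with $L_1F$. The same embedding gives a short exact sequence

$$0\to B/B'\to I/B'\to I/B\to0,$$

which supplies the connecting map and shifts the problem by two places. Every map after the splice is then $\overline F$ of an explicit morphism.

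The only quoted input is the long exact sequence of left derived functors. It forms the left half of (1) and is also quoted in [MR]. No result of [MR] is used. The right half of (1) and the right exactness criterion are proved for half exact functors between abelian categories, with no assumption on projectives.

Some ingredients are classical. The fact that $\overline F$ is half exact when $F$ is goes back to [AB, Remark 1.9]. Steps 2 and 3 below are a form of the Puppe rotation in the homotopy theory of modules [Hi, He]. Liu [L, Corollary 4.6] uses such a rotation for half exact functors that vanish on both projectives and injectives. We prove everything we need from these ideas.

The paper [MR] does not label a single result as its main theorem. We treat (1) as such, together with the right exactness criterion. Its generalized Auslander–Reiten formula already has a three-line proof, on which we claim no improvement. For completeness, §6 proves that formula and relates it to (1).

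## 2. Definitions

Let $\mathcal C$ and $\mathcal D$ be abelian categories, where $\mathcal C$ has enough injectives. Let $F:\mathcal C\to\mathcal D$ be additive and covariant. It is *half exact* if it sends every short exact sequence to a sequence that is exact in the middle.

For an embedding $X\subset I$ with $I$ injective, put

$$\overline FX=\ker(FX\to FI),\qquad \Sigma X=I/X .$$

Since $R^0FX$ is a subobject of $FI$, this agrees with the definition in §1.

We recall why the choices do not matter. Given $f:X\to Y$ and embeddings $X\subset I$, $Y\subset K$ in injectives, extend $f$ to $g:I\to K$.

- The map $Ff$ sends $\ker(FX\to FI)$ into $\ker(FY\to FK)$. Taking $f=1$ shows that $\overline FX$ is independent of $I$. Thus $\overline F$ is an additive subfunctor of $F$, and it vanishes on injectives.
- The map $g$ induces $\Sigma f:I/X\to K/Y$. Two choices of $g$ differ by a map coming from $I/X\to K$, so $\Sigma f$ is unique modulo maps that factor through injectives. If $f$ itself factors through an injective, it extends to $I\to Y$, and this choice of $g$ gives $\Sigma f=0$.

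So $\Sigma$ is an additive endofunctor of $\mathcal C$ modulo injectives, with different choices identified by the maps $\Sigma(1_X)$. Each $\overline F\Sigma^j$ is therefore a well-defined functor.

## 3. The theorem and its proof

Let

$$E:\quad 0\to B'\xrightarrow{\,i\,}B\xrightarrow{\,p\,}B''\to0$$

be exact, and identify $B''$ with $B/B'$. Choose one embedding $\iota:B\to I$ in an injective, and use it for both $B'$ and $B$. Then $\Sigma B'=I/B'$ and $\Sigma B=I/B$. The third isomorphism theorem gives the exact sequence

$$E^+:\quad 0\to B''\xrightarrow{\,w\,}\Sigma B'\xrightarrow{\,\Sigma i\,}\Sigma B\to0,$$

where $w$ is the inclusion $B/B'\subset I/B'$. Applying $\overline F$ to the maps $i,\ p,\ w,\ \Sigma i,\ \Sigma p,\ \Sigma w,\ \Sigma^2i,\dots$ gives a sequence

$$S(E):\quad \overline FB'\to\overline FB\to\overline FB''\to\overline F\Sigma B'\to\overline F\Sigma B\to\cdots .$$

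This sequence is natural in $E$ and independent of $I$. Indeed, let $(f',f,f'')$ be a morphism of short exact sequences. An extension of $f$ to the chosen injectives also extends $f'$, and the induced map $\Sigma f'$ on $I/B'$ restricts to $f''$ on $B/B'$.

**Theorem 1.** *Let $F$ be half exact.*

*(a) The sequence $S(E)$ is exact at every term after the first, and $\ker\overline Fi=\ker Fi$.*

*(b) If $F$ is right exact and $\mathcal C$ has enough projectives, then $S(E)$ extends to an exact sequence (1), natural in $E$.*

**Proof.** *Step 1: the first two terms.* We have $\overline FB=\ker F\iota$ and $\overline FB'=\ker(F\iota\circ Fi)$. Therefore

$$\overline FB'=(Fi)^{-1}\bigl(\overline FB\bigr).\tag{2}$$

This subobject contains $\ker Fi$, so $\ker\overline Fi=\ker Fi$. Taking images in (2) gives

$$\operatorname{im}\overline Fi=\overline FB\cap\operatorname{im}Fi=\overline FB\cap\ker Fp=\ker\overline Fp .$$

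Since $E$ was arbitrary, $\overline F$ is half exact.

*Step 2: the third term.* Let $\pi:I\to I/B'$ be the quotient map. Since $\pi$ is epic and $\pi^{-1}(B'')=B$, the sequence

$$0\to B\xrightarrow{\ \binom{p}{\iota}\ }B''\oplus I\xrightarrow{\ (w,\,-\pi)\ }\Sigma B'\to0$$

is exact. Apply the half exact functor $\overline F$. As $\overline FI=0$, the result is the exactness of $\overline FB\to\overline FB''\to\overline F\Sigma B'$.

*Step 3: all later terms.* Perform the construction on $E^+$, using an embedding $I/B'\subset K$ in an injective. The resulting map $w^+:I/B\to K/B''$ is induced by $I\to I/B'\subset K$. This last map extends $p$, so $w^+=\Sigma p$.

The first three maps attached to $E^+$ are thus $w,\ \Sigma i,\ \Sigma p$. Hence $S(E^+)$ is $S(E)$ with its first two terms deleted. Steps 1 and 2, applied to $E,\ E^+,\ E^{++},\dots$, now prove (a).

*Step 4: the splice.* Under the hypotheses of (b), the left derived functors form a natural exact sequence [W, Theorem 2.4.6]

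$$\cdots\to L_1FB'\to L_1FB\to L_1FB''\xrightarrow{\,\partial\,}FB'\xrightarrow{\,Fi\,}FB .$$

By (a), $\operatorname{im}\partial=\ker Fi=\ker\overline Fi\subset\overline FB'$. So $\partial$ joins this sequence exactly to $S(E)$. ∎

Step 1 uses only the identities $\ker(vu)=u^{-1}(\ker v)$ and $u(u^{-1}Y)=Y\cap\operatorname{im}u$. Both hold in every abelian category.

## 4. The right exactness criterion

Following [MR], an object $X$ has *property A* with respect to $F$ if $F$ sends every monomorphism with domain $X$ to a monomorphism. For right exact $F$, the next statement is [MR, Theorem 7.10].

**Corollary 2.** *Let $F$ be half exact. Then $\overline F$ is right exact if and only if every quotient of an injective has property A with respect to $F$.*

**Proof.** Property A for $X$ is equivalent to $\overline FX=0$. One direction follows by embedding $X$ in an injective. The other follows from the inclusion $\ker Fi\subset\overline FX$, proved in Step 1 for every monomorphism $i$ with domain $X$.

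If $\overline F$ is right exact, it vanishes on quotients of injectives because it vanishes on injectives. Conversely, if it vanishes on these quotients, then $S(E)$ begins $\overline FB'\to\overline FB\to\overline FB''\to0$. ∎

Letting $F$ range over all tensor product functors gives [MR, Theorem 7.11].

**Example.** Half exactness cannot be dropped from Theorem 1(a) or Corollary 2. On abelian groups, take $FM=2M/4M$. This functor vanishes on divisible groups. Hence $\overline F=F$, and every quotient of an injective has property A. But $F$ sends the nonsplit extension $\mathbb Z/2\to\mathbb Z/4\to\mathbb Z/2$ to $0\to\mathbb Z/2\to0$, which is not exact.

## 5. Agreement with the original maps

This section is not needed for Theorem 1. It checks that, for functors from modules to abelian groups, our sequence is the one constructed in [MR], up to the usual alternating signs. Only the maps $\overline F\Sigma^jB''\to\overline F\Sigma^{j+1}B'$ need comparison, since all other maps have the same definition.

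Choose embeddings $B'\subset I'$ and $B''\subset I''$ in injectives, and extend the first to $\alpha:B\to I'$. The induced map $\bar\alpha:B''\to I'/B'$ represents $w$, as one sees by extending $\alpha$ to $I\to I'$. The horseshoe construction embeds $B$ in $I'\oplus I''$ by $(\alpha,p)$ and yields

$$E_1:\quad0\to I'/B'\to(I'\oplus I'')/B\to I''/B''\to0 .$$

Let $\pi':I'\to I'/B'$ be the quotient map. The snake map of [MR] lifts $x\in\overline FB''$ to $y\in FB$ and returns

$$F(\pi'\alpha)(y)=F(\bar\alpha p)(y)=F(\bar\alpha)(x).$$

So it equals $\overline Fw$.

The next connecting map in [MR] is the snake map of $E_1$. Embed $I'/B'$ in an injective $K$ and extend $\bar\alpha$ to $h:I''\to K$. The map $(\pi',-h):I'\oplus I''\to K$ vanishes on $B$. It therefore extends the embedding $I'/B'\subset K$ to the middle term of $E_1$. Thus the map $w$ belonging to $E_1$ is induced by $-h$, and equals $-\Sigma w$. By induction, the $j$-th connecting map of [MR] is $(-1)^j\,\overline F\Sigma^jw$. These signs change no kernel or image.

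## 6. The tensor product

The proposition in this section is known: see [MR, Propositions 9.7 and 9.4] and, for (b), [AB]. The proofs are the known arguments in condensed form.

Let $\Lambda$ be an algebra over a commutative ring $R$, let $J$ be an injective $R$-module, and put $D=\operatorname{Hom}_R(-,J)$. For a right $\Lambda$-module $A$ and a left $\Lambda$-module $B$, write $A\,\vec\otimes\,B=\overline FB$, where $F=A\otimes_\Lambda-$. Write $\overline{\operatorname{Hom}}$ for homomorphisms modulo those factoring through injectives, and $(-)^*$ for $\operatorname{Hom}_\Lambda(-,\Lambda)$.

**Proposition 3.**

*(a) For all $A$ and $B$ there is an isomorphism $D(A\,\vec\otimes\,B)\cong\overline{\operatorname{Hom}}(B,DA)$, natural in both variables.*

*(b) If $A$ is finitely presented, then $A\,\vec\otimes\,B\cong\operatorname{Ext}^1(\operatorname{Tr}A,B)$ and $A\,\vec\otimes\,\Lambda=\ker(A\to A^{**})$.*

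**Proof.** Fix an embedding $\iota:B\to I$ in an injective.

(a) The restriction map $\operatorname{Hom}(B,DA)=D(A\otimes B)\to D(A\,\vec\otimes\,B)$ is natural in $A$ and $B$. Since $D$ is exact, it is onto, and its kernel is the image of $D(A\otimes I)=\operatorname{Hom}(I,DA)$. That image consists of the maps that extend to $I$. These are exactly the maps that factor through an injective.

(b) Dualize a presentation $P_1\to P_0\to A\to0$ by finitely generated projectives. This gives $d:P_0^*\to P_1^*$, with kernel $A^*$ and cokernel $\operatorname{Tr}A$. Then $A\otimes Y=\operatorname{coker}\operatorname{Hom}(d,Y)$, naturally in $Y$.

The class of $f:P_0^*\to B$ lies in $A\,\vec\otimes\,B$ exactly when $\iota f$ factors through $d$. Since $I$ is injective, this means $f(A^*)=0$. Therefore

$$A\,\vec\otimes\,B=\operatorname{coker}\bigl(\operatorname{Hom}(P_1^*,B)\to\operatorname{Hom}(\operatorname{im}d,B)\bigr)=\operatorname{Ext}^1(\operatorname{Tr}A,B).$$

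For $B=\Lambda$, the map $f$ is evaluation at an element of $P_0$. The condition $f(A^*)=0$ says that the class of this element in $A$ maps to zero in $A^{**}$. ∎

Every map in $S(E)$ is induced by a module map. So the naturality in (a) identifies the whole dual sequence $D\,S(E)$ with the sequence obtained by applying $\overline{\operatorname{Hom}}(-,DA)$ to $i,\ p,\ w,\ \Sigma i,\dots$. No separate check for connecting maps is needed.
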